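# Unordered flag manifolds beyond the stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerra and Jana proved homological stability for the real and complex unordered flag manifolds and expressed their stable cohomology through characteristic classes. We decide when the derived form of their formula computes the mod $p$ cohomology in all degrees. In the complex case at an odd prime it does so if and only if $n<p^2$. At the prime $2$, real or complex, it does so if and only if $n<8$. In the real case at an odd prime it first fails at $n=p^2$, which is exactly where $p$-torsion begins. We also find the optimal stable range for every $n$ and every prime.

## 1. Introduction

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and put $\delta=\dim_{\mathbb R}\mathbb K$. Successive orthogonal complements turn a complete flag in $\mathbb K^n$ into an ordered $n$-tuple of pairwise orthogonal lines. Reordering the lines is a free action of $\Sigma_n$ on the flag manifold $\mathrm{Fl}_n(\mathbb K)$.

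**Definition 1.1.** The *unordered flag manifold* is $X_n=\overline{\mathrm{Fl}}_n(\mathbb K)=\mathrm{Fl}_n(\mathbb K)/\Sigma_n$.

Write $G_n$ for $O(n)$ or $U(n)$, and $N_n=G_1\wr\Sigma_n$ for the subgroup of monomial matrices. Then $X_n=G_n/N_n$ is a closed manifold of dimension $\delta\binom n2$. These manifolds occur in classifying spaces for commutativity [AG] and in counts of Auerbach bases [WW, GJM]. Their torsion was recently used to find torsion in spaces of commuting elements [GH].

Fix a prime $p$ and take coefficients in $k=\mathbb F_p$. We mostly work under the assumption
$$\mathbb K=\mathbb C\quad\text{or}\quad p=2.\tag{$*$}$$
Put $S_n=H^*(BG_n)=k[c_1,\dots,c_n]$ and $M_n=H^*(BN_n)$, where $c_j$ is the Chern or Stiefel–Whitney class of degree $\delta j$. When $\mathbb K=\mathbb R$ and $p$ is odd, we use $SO(n)$ and $N_n\cap SO(n)$ instead, so that $M_n=H^*(B\Sigma_n)$.

Guerra and Jana [GJ] proved that the $X_n$ are homologically stable, without giving a range. Under $(*)$ they showed that the $c_j$ form a regular sequence in $M_\infty$ and that $H^*(X_\infty)=M_\infty/(c_1,c_2,\dots)$. In the remaining case there is an additional exterior factor. Additively, their theorem is the case $n=\infty$ of *Cartan's formula*
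$$H^*(X_n)\cong \operatorname{Tor}^{S_n}(M_n,k).\tag{C}$$
The right side is the homology of a Koszul complex. Under $(*)$ this complex is $M_n\otimes\Lambda[z_1,\dots,z_n]$ with $dz_j=c_j$. Unstable calculations for $p=2$, $n\le5$ and for $n=p$ are in [GJM, GJ]. The classical theorems of type (C) [GM, F] require the subgroup to have polynomial cohomology, so they do not apply to $N_n$.

**Theorem A.** *Put $q=p^2$ for odd $p$, and $q=8$ for $p=2$.*

1. *Under $(*)$, formula* (C) *holds if and only if $n<q$. For every $n\ge q$ its right side has strictly larger total dimension.*
2. *Let $\mathbb K=\mathbb R$ and $p$ be odd. For $n<p^2$ formula* (C) *holds, and $H^*(X_n)\cong H^*(SO(n))$ as graded algebras. It fails for $n=p^2$. The group $H^*(X_n;\mathbb Z)$ has $p$-torsion if and only if $n\ge p^2$.*

For $n<q$ the module $M_n$ is given explicitly in Theorem 5.1.

Theorem A also limits the unstable procedure of [GJ, §5], which derives the Serre differentials from the transgressions and multiplicativity. In the complex and odd-primary real cases, filter the Koszul complex by the degree in $M_n$. This gives a multiplicative spectral sequence with the same second page and the same transgressions as the Serre spectral sequence. Where (C) fails, these data therefore do not determine the differentials.

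**Theorem B.** *Let $n\ge2$ and $m=\lfloor n/p\rfloor$. The least $d$ with $H_d(X_n,X_{n-1};\mathbb F_p)\neq0$ is*
$$\begin{cases}
n/2 & p=2,\ n\text{ even},\\
(n-1)/2+\delta & p=2,\ n\text{ odd},\\
2n-2m-\lfloor m/p\rfloor-\lceil m/p\rceil & p\text{ odd},\ \mathbb K=\mathbb C,\ n\ge p,\\
n-1 & p\text{ odd},\ \mathbb K=\mathbb R.
\end{cases}$$
*With integer coefficients it is the same as for $p=2$.*

In the omitted case $\mathbb K=\mathbb C$, $n<p$, both spaces are $\mathbb F_p$-acyclic. At the prime $2$, the ring presentation of [GJ] persists well past the stable range.

**Theorem C.** *Let $p=2$. For every $n$, the ring map $M_n/(c_1,\dots,c_n)\to H^*(X_n)$ is bijective in degrees less than $3n/4+\delta-1$. If $4\mid n$, it is not surjective in degree $3n/4+\delta-1$.*

Two questions remain open. For $n\ge q$ we obtain a direct sum decomposition and an algebraic model, but no closed formula for the Betti numbers. For $\mathbb K=\mathbb R$ and odd $p$, we do not decide (C) when $n>p^2$.

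The sections are arranged as follows.

- Section 2 recalls the cohomology of extended powers and studies it as a module over the characteristic classes.
- Section 3 proves Theorems B and C.
- Section 4 splits the cochains of $BN_n$ and derives from duality an obstruction to (C).
- Section 5 proves Theorem A and computes some Poincaré series.

**Convention.** The augmentation ideal of $S_n$ is $\mathfrak m$. Tor and Ext carry the total degree. This is the internal degree minus $s$ on $\operatorname{Tor}_s$, and the internal degree plus $s$ on $\operatorname{Ext}^s$. We assume $(*)$ unless we say otherwise.

## 2. Recollections and complements on extended powers

The space $BN_n$ is the $n$-th extended power of $BG_1$, and $H^*(BG_1)=k[x]$. The sum $M=\bigoplus_nM_n$ is a Hopf algebra [GSS]. Its coproduct $\Delta$ is restriction to the subgroups $N_a\times N_{n-a}$, and its product $\odot$ is transfer. We call $n$ the *component*. We also need $M_n^-=H^*(BN_n;\mathrm{sgn})$, which equals $M_n$ if $p=2$.

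**Theorem 2.1** ([CLM, Theorem I.4.1]). *Let $b_a$ be dual to $x^a$. For odd $p$, the algebra $\bigoplus_nH_*(BN_n)$ is free graded commutative on the classes*
$$\beta^{\varepsilon_1}Q^{s_1}\cdots\beta^{\varepsilon_i}Q^{s_i}b_a$$
*of component $p^i$. Here $s_j\le ps_{j+1}-\varepsilon_{j+1}$, and $2s_j$ exceeds the degree of the class to which $Q^{s_j}$ is applied. The algebra $\bigoplus_nH_{*-n}(BN_n;\mathrm{sgn})$ has the same description with $|b_a|$ raised by one.*

*For $p=2$ the algebra is polynomial, the Bocksteins are omitted, and $s_j$ replaces $2s_j$ in the degree condition.*

Let $P_i\subset M_{p^i}$ and $P_i^-\subset M^-_{p^i}$ be the submodules of primitives. They are dual to the generators of component $p^i$. Put $\Gamma^m(P)=(P^{\otimes m})^{\Sigma_m}$, with Koszul signs. For $\mathbf m=(m_0,m_1,\dots)$ with $\sum m_ip^i=n$, put
$$\Gamma_{\mathbf m}=\bigotimes_{i\ge0}\Gamma^{m_i}(P_i)=S_{m_0}\otimes\Gamma^{m_1}(P_1)\otimes\cdots.$$
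This is an $S_n$-module by the Whitney formula. Finally, let
$$R_n=\ker(\Delta_{1,n-1}\colon M_n\to M_1\otimes M_{n-1}),\qquad R_0=k.$$

**Lemma 2.2.** *The $S_n$-module $M_n$ has a finite filtration with associated graded module $\bigoplus_{\mathbf m}\Gamma_{\mathbf m}$. The induced filtration on $R_n$ gives the terms with $m_0=0$. For $p=2$, the induced filtration on $R_n\cap\ker\Delta_{2,n-2}$ gives the terms with $m_0=m_1=0$.*

*Proof.* Let $I$ be the augmentation ideal of the algebra in Theorem 2.1. Filter $M$ by the annihilators of the powers of $I$. These are kernels of restriction maps, hence submodules. Since $I^j/I^{j+1}=\operatorname{Sym}^j(I/I^2)$, iterated restriction identifies the $j$-th quotient with $\Gamma^j(\bigoplus_iP_i)$, linearly over $S_n$ in component $n$. The two submodules in the statement are dual to the algebras obtained by killing the generators of component $1$, respectively of components $1$ and $2$. ∎

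Let $A_i=G_1\times(\mathbb Z/p)^i\subset N_{p^i}$. The first factor acts by scalars and the second by its regular representation.

**Lemma 2.3.** *Both $M_n$ and $M_n^-$ are detected on the subgroups $A_{i_1}\times\dots\times A_{i_l}$ with $\sum p^{i_a}=n$. In particular, $P_i$ and $P_i^-$ embed in $H^*(BA_i)$.*

*Proof.* Restriction to the preimage of a Sylow $p$-subgroup of $\Sigma_n$ is injective, and the sign is trivial there. By [Q, Proposition 3.1], the cohomology of $K\wr\mathbb Z/p$ is detected on $K^p$ and $K\times\mathbb Z/p$. Now use induction, noting that $(\prod A_{i_a})\times\mathbb Z/p$ is conjugate into $\prod A_{i_a+1}$. ∎

The characteristic roots on $A_i$ form an affine $\mathbb F_p$-space of dimension $i$. Their characteristic polynomial is therefore an additive polynomial plus a constant. So $S_{p^i}$ acts on $H^*(BA_i)$ through its quotient
$$D_i=k[c_{p^i-p^{i-1}},\dots,c_{p^i-1},c_{p^i}].$$
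The ring $H^*(BA_i)$ is finite over $D_i$ and Cohen–Macaulay of dimension $i+1$. It is thus free over $D_i$.

**Lemma 2.4.** *For odd $p$, the modules below are free over $D_1$ or $D_2$, with bases in the following degrees.*

| Module | Degrees |
|---|---|
| $P_1$ | $2p-3,\ 2p-2$ |
| $P_1^-$ | $p-2,\ p-1$ |
| $P_2$ | $2p^2-2p-2,\ 2p^2-2p-1,\ 2p^2-3,\ 2p^2-2$ |
| $P_2^-$ | $p^2-2,\ p^2-1,\ 3p^2-2p-3,\ 3p^2-2p-2$ |

*For $p=2$, let $d_j$ be the Stiefel–Whitney classes of the permutation representation. Then $P_i$ is free over $k[d_{2^i-2^{i-1}},\dots,d_{2^i-1},c_{2^i}]$ on one class of degree $2^i-1$, and $c_j$ acts as $d_j^{\,\delta}$ for $j<2^i$. In particular, $P_i$ is free over $D_i$.*

*Proof.* Theorem 2.1 shows that the Hilbert series are those of the stated free modules. We spell this out for odd $p$ and $i=2$. On $b_0$, the conditions are
$$(p-1)s_2+1-\varepsilon_2\le s_1\le ps_2-\varepsilon_2\quad\text{for }P_2,$$
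$$(p-1)s_2+1\le s_1\le ps_2-\varepsilon_2\quad\text{for }P_2^-.$$
Each region is a translate of the monoid generated by $(s_1,s_2)=(p-1,1)$ and $(p,1)$. These vectors add $2p^2-2p$ and $2p^2-2$ to the degree. The vertex is $(p,1)$ if $\varepsilon_2=0$. If $\varepsilon_2=1$, it is $(p-1,1)$ for $P_2$ and $(2p-1,2)$ for $P_2^-$. Passing from $b_a$ to $b_{a+1}$ translates the regions and adds $2p^2$ to all degrees.

For $p=2$, the listed variables restrict to algebraically independent elements of the domain $H^*(BA_i)$, the $d_j$ becoming the Dickson invariants. So the lowest class of the ideal $P_i$ generates a free module, which has the full Hilbert series.

For odd $p$, all four modules are torsion-free by Lemma 2.3. Treat their even and odd parts separately. For $i=1$, the lowest class of each part generates it by the same count.

For $i=2$, each part has two listed degrees $a<a'$, with $a<2p^2-2p$. Choose $g\ne0$ in degree $a$, and $g'\notin D_2g$ in degree $a'$. Since $a$ is below the lowest positive degree of $D_2$, the class $g$ belongs to a $D_2$-basis of $H^*(BA_2)$. Hence $g$ and $g'$ are independent, and the Hilbert series shows that they generate. ∎

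The next estimate is a variant of the depth bound of Ellingsrud and Skjelbred [ES].

**Lemma 2.5.** *Let $P$ be a finitely generated free graded module over a polynomial ring $D$ in $f\ge2$ variables. For $m\ge2$, the module $\Gamma^m(P)$ has depth at least $f+2$ over $\Gamma^m(D)$.*

*Proof.* Let $E\subset D^{\otimes m}$ be generated by the $f$ elements $y^{\otimes m}$, where $y$ runs over the variables. The monomials divisible by none of these elements form a $\Sigma_m$-stable $E$-basis of $D^{\otimes m}$. Hence $\Gamma^m(P)$ is free over $E$, and
$$\Gamma^m(P)\otimes_Ek=L^{\Sigma_m},\qquad L=P^{\otimes m}\otimes_Ek.$$
The module $L$ is Cohen–Macaulay of dimension $(m-1)f\ge2$. Its invariants are the kernel of a map $L\to\bigoplus_{\Sigma_m}L$, so they have depth at least $2$. ∎

Depth is unchanged under finite restriction of scalars, so this bound also holds over the relevant ring $S_n$.

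## 3. The stable range for unordered flag manifolds

### 3.1. Optimal homological stability

Let $\nu$ be the number in the first three lines of Theorem B, now for all $n\geq2$.

**Lemma 3.1.** *The first nonzero group $H_d(BN_n,BN_{n-1})$ has $d=\nu$.*

*Proof.* Stabilization is multiplication by $b_0$. By Theorem 2.1, the relative homology has as a basis the monomials of component $n$ that do not involve $b_0$.

Let $p=2$. A generator of component $2^i>1$ has degree at least $2^i-1\ge2^{i-1}$. The allowed generators of component $1$ have degree at least $\delta$, and one must occur if $n$ is odd. The minimum is attained by $(Q^1b_0)^{\lfloor n/2\rfloor}$, multiplied by $b_1$ when $n$ is odd.

Let $p$ be odd. Define the *defect* of a class as twice its component minus its degree. The allowed generators satisfy the following bounds.

- In component $1$ the defect is at most $0$, with equality for $b_1$.
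- In component $p$ the odd class $\beta Q^1b_0$ has defect $3$. All others have defect at most $2$, with equality for $Q^1b_0$.
- In component $p^2$ the largest defect is $2p+2$. It is attained by the even class $y=\beta Q^{p-1}\beta Q^1b_0$.
- Each further operation multiplies the degree by at least $p$. So the defect in component $p^i$, $i\ge2$, is at most $p^{i-2}(2p+2)$.

Suppose a monomial has $l$ factors of component $p$, and its factors of larger component have total component $ap^2$. Then $ap+l\le m$, and its defect is at most
$$2(ap+l)+2a+\min(l,1)\le 2m+\lfloor m/p\rfloor+\lceil m/p\rceil.$$
For equality, write $m=ap+l$ with $0\le l<p$. Take $y^ab_1^{\,n-mp}$, multiplied by $\beta Q^1b_0\,(Q^1b_0)^{l-1}$ if $l>0$. ∎

*Proof of Theorem B.* Factor the stabilization map as
$$X_{n-1}\longrightarrow Y=G_n/N_{n-1}\longrightarrow X_n.$$
The first map is the inclusion of the fibre of a bundle over $S^{\delta n-1}$. Hence $H_d(Y,X_{n-1})=0$ for $d<\delta n-1$. The second map is pulled back from $BN_{n-1}\to BN_n$, which gives a spectral sequence
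$$H_a(BN_n,BN_{n-1};H_b(G_n))\Longrightarrow H_{a+b}(X_n,Y).$$
The monodromy factors through the $p$-group $\pi_0G_n$. So the coefficient systems have filtrations with constant quotients. By Lemma 3.1, $H_d(X_n,Y)$ vanishes for $d<\nu$, and $H_\nu(X_n,Y)$ surjects onto $H_\nu(BN_n,BN_{n-1})\ne0$. In the first three cases $\nu\le\delta n-1$, so the exact sequence of the triple proves them.

For odd $p$ we have $\lfloor m/p\rfloor+\lceil m/p\rceil\le m$, whence $\nu\ge2n-3m\ge n$. The pair $(B\Sigma_n,B\Sigma_{n-1})$ is a retract of the complex pair $(BN_n,BN_{n-1})$, so its homology vanishes below degree $n$. The argument above, applied to $SO(n)$, now gives vanishing below degree $n-1$ in the real case. The group in degree $n-1$ is nonzero because $SO(n)\to X_n$ is a rational homology equivalence for every $n$.

The first nonzero integral degree is the minimum over all primes, and $p=2$ attains it. ∎

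### 3.2. The mod 2 ring past the stable range

We use the Eilenberg–Moore spectral sequence
$$\operatorname{Tor}^{S_n}(M_n,k)\Longrightarrow H^*(X_n).$$
It converges because $\pi_0G_n$ is a $p$-group [D]. Its differentials raise the total degree by one and lower the homological degree by at least two. Formula (C) is equivalent to its collapse.

*Proof of Theorem C.* Put $\eta=3n/4+\delta-1$. We first show that $c_1,\dots,c_{m_0+m_1}$ is a regular sequence on $\Gamma_{\mathbf m}$.

By Lemma 2.4, $P_1=\gamma\,k[\gamma,w]$, with total characteristic class $1+\gamma^\delta+w$. Give $\Gamma_{\mathbf m}$ an auxiliary grading by adding the degree in $w_1,\dots,w_{m_1}$ to the degree in the factors $\Gamma^{m_i}(P_i)$, $i\ge2$. Up to terms that raise this grading, $c_j$ acts as the $j$-th elementary symmetric function in
$$x_1,\dots,x_{m_0},\ \gamma_1^\delta,\dots,\gamma_{m_1}^\delta .$$
Sort by orbits of monomials in the $w_a$. This writes $\Gamma_{\mathbf m}$ as a sum of shifted invariant rings of Young subgroups acting on the $x_a$ and $\gamma_a$. Each is a polynomial ring, hence free over the ring of those symmetric functions. The leading terms are therefore regular, and so is the sequence itself.

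The Koszul homology of $\Gamma_{\mathbf m}$ is thus computed on the quotient, using only the $z_j$ with $j>m_0+m_1$. Consequently $\operatorname{Tor}_{>0}(\Gamma_{\mathbf m},k)$ vanishes below degree
$$\sum_im_i(2^i-1)+\delta(m_0+m_1+1)-1\ \ge\ \eta.$$
By Lemma 2.2, $\operatorname{Tor}_{>0}(M_n,k)$ vanishes below degree $\eta$. This proves the first assertion.

Suppose $4\mid n$, and let $L=R_n\cap\ker\Delta_{2,n-2}$. By Lemma 2.3, $L$ is detected on products of groups $A_i$ with $i\ge2$, so $c_1L=0$. A lowest nonzero class $\xi\in L$ has degree $3n/4$. Thus $\xi z_1$ is a nonzero class of degree $\eta$ in $\operatorname{Tor}_1(L,k)$.

The bound above also applies to $M_n/L$, so $\operatorname{Tor}_2(M_n/L,k)$ vanishes in degree $\eta-1$. Hence $\xi z_1$ stays nonzero in $\operatorname{Tor}_1(M_n,k)$. It supports no differential, and by the same bound it receives none. It therefore gives a class outside the image of $M_n$. ∎

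## 4. The spectral sequence at the level of cochains

Let $\mathcal S_n=C^*(BG_n)$, an $E_\infty$-algebra, and let $\mathcal M_n=C^*(BN_n)$. A *module* will mean an object of the derived category of $\mathcal S_n$ with finitely generated cohomology. We write $C\langle a\rangle$ for the shift raising degrees by $a$, and $C^\vee=\mathrm{RHom}_{\mathcal S_n}(C,\mathcal S_n)$. For modules over $\mathcal S_a$ and $\mathcal S_b$, we write $C\boxtimes C'$ for $C\otimes_kC'$ regarded as an $\mathcal S_{a+b}$-module.

For a closed subgroup $K\subset G_n$ we have
$$C^*(BK)\otimes_{\mathcal S_n}k\simeq C^*(G_n/K),\qquad C^*(BK)^\vee\simeq C^*(BK;\omega)\langle-\dim G_n/K\rangle.\tag{4.1}$$
Here $\omega$ is the orientation character of the isotropy representation. The first equivalence is the Eilenberg–Moore theorem [D]. The second is Poincaré duality along the fibres of $BK\to BG_n$; see [G, Theorem 6.1]. For $K=G_r\times N_{n-r}$, the character $\omega$ is the sign of $\Sigma_{n-r}$.

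### 4.1. An obstruction to collapse

Every module satisfies
$$\dim H^*(C\otimes_{\mathcal S_n}k)\le\dim\operatorname{Tor}^{S_n}(H^*C,k),$$
as the next proof shows. Call $C$ *degenerate* if equality holds. Both sides are additive, so a direct sum is degenerate exactly when each summand is. Formula (C) says that $\mathcal M_n$ is degenerate.

The use of duality in the following lemma is in the spirit of Benson and Carlson [BC].

**Lemma 4.1.** *Suppose that $C$ is degenerate and $H^*C$ has projective dimension at most $\kappa$. Then there is a degree-preserving $S_n$-linear map*
$$\epsilon\colon\operatorname{Ext}^\kappa_{S_n}(H^*C,S_n)\longrightarrow H^*(C^\vee)$$
*that is injective after reduction modulo $\mathfrak m$.*

*Proof.* Let $F_\bullet$ be the minimal free resolution of $H^*C$. Realize it by triangles
$$C_{s+1}\to\mathcal F_s\to C_s\to C_{s+1}\langle-1\rangle,$$
where $C_0=C$, the module $\mathcal F_s$ is free with cohomology $F_s$, and $C_\kappa=\mathcal F_\kappa$. In particular, $C$ is built from finitely many shifts of $\mathcal S_n$. We have
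$$\dim H^*(C_s\otimes k)\le\operatorname{rank}F_s+\dim H^*(C_{s+1}\otimes k).$$
Degeneracy forces equality for all $s$. Each connecting map is then surjective on $H^*(-\otimes k)$, and so is their composite $\theta\colon C\to\mathcal F_\kappa\langle-\kappa\rangle$.

The composite of $\theta$ with the map to $\mathcal F_{\kappa-1}\langle-\kappa\rangle$ is null. Hence $\theta^\vee$ induces a map $\epsilon$ on $\operatorname{coker}(F_{\kappa-1}^*\to F_\kappa^*)=\operatorname{Ext}^\kappa(H^*C,S_n)$. By minimality, this cokernel agrees with $F_\kappa^*$ modulo $\mathfrak m$. The composite
$$F_\kappa^*/\mathfrak mF_\kappa^*\longrightarrow H^*(C^\vee)/\mathfrak mH^*(C^\vee)\longrightarrow H^*(C^\vee\otimes k)$$
is the linear dual of the surjection $H^*(\theta\otimes k)$. So its first arrow is injective. ∎

### 4.2. A splitting for every $n$

The next result is a counterpart, for finite $n$, of Segal's splitting of $BU$ off $Q\mathbb{CP}^\infty$ [Se]. Its proof is the usual Hopf kernel argument, arranged so that each step lifts to cochains.

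**Theorem 4.2.** *There are summands $\mathcal R_l$ of $\mathcal M_l$, with cohomology $R_l$, such that for all $n$*
$$\mathcal M_n\simeq\bigoplus_{l=0}^n\mathcal S_{n-l}\boxtimes\mathcal R_l .$$

*Proof.* Restriction to $G_1^n$ sends $M_n$ into the symmetric polynomials $S_n$. Compose with the pullback $S_n\to M_n$ to obtain $\phi\colon M\to M$. This is a coalgebra map, equal to the identity in components $0$ and $1$.

Since $k[x_1,\dots,x_n]$ has an $S_n$-basis containing $1$, the unit $\mathcal S_n\to C^*(BG_1^n)$ has a retraction. Thus each component of $\phi$ lifts to an endomorphism of $\mathcal M_n$.

Write $f*g=\odot\circ(f\otimes g)\circ\Delta$, and define $e\colon M\to M$ by $\phi*e=\mathrm{id}$. Explicitly,
$$e_n=\mathrm{id}-\sum_{a\ge1}\odot\circ(\phi_a\otimes e_{n-a})\circ\Delta_{a,n-a}.$$
Restriction and transfer are module maps on cochains. By induction, $e_n$ lifts to an endomorphism $\tilde e_n$ of $\mathcal M_n$.

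We claim that $e_n$ is a projection onto $R_n$. Each term of the sum factors through restriction to $G_1^a\times N_{n-a}\subset N_1\times N_{n-1}$. So $e_n$ is the identity on $R_n$.

For $b\in H_*(BN_1)$, put $\partial=(b\otimes1)\Delta$. This is a derivation for $\odot$, it commutes with $\phi$, and $\Delta\partial=(\partial\otimes1)\Delta$. Therefore
$$\partial=\partial(\phi*e)=(\phi*e)\partial+\phi*(\partial e)=\partial+\phi*(\partial e).$$
As $\phi$ is invertible for $*$, we get $\partial e=0$ for every $b$. This proves the claim.

The telescopes of $\tilde e_l$ and $1-\tilde e_l$ split $\mathcal M_l$. Let $\mathcal R_l$ be the first. Pullback and transfer define a map $\bigoplus_l\mathcal S_{n-l}\boxtimes\mathcal R_l\to\mathcal M_n$. It is surjective in cohomology because $\phi*e=\mathrm{id}$. Both sides have the same Hilbert series by Lemma 2.2, so it is an equivalence. ∎

### 4.3. An algebraic model for every $n$

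For $J\subset\{1,\dots,n\}$, let $\mathcal S_n/J$ be the tensor product over $\mathcal S_n$ of the cones of the $c_j$, $j\in J$. Its cohomology is $S_n/(c_j:j\in J)$.

Suppose these classes vanish in the cohomology of a commutative $\mathcal S_n$-algebra $\mathcal B$. The unit of $\mathcal B$ extends over each cone, hence over $\mathcal S_n/J$. Multiplying by the elements of a basis shows:

**(4.2)** *If moreover $H^*\mathcal B$ is free over $H^*(\mathcal S_n/J)$, then every homogeneous basis splits $\mathcal B$ into shifts of $\mathcal S_n/J$.*

This gives a replacement for (C), analogous to the complexes that [BC] attaches to finite groups.

**Proposition 4.3.** *Let $\mathbb K=\mathbb C$ and $B=k[x_1,\dots,x_n]$. Using $M_n\cong H^*(\Sigma_n;B)$, regard $c_j$ as a morphism $B\langle2j\rangle\to B$ in the derived category of $\Sigma_n$-equivariant differential graded $B$-modules. Let $K_j$ be its cone. For all $n$ and $p$,*
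$$H^*(X_n)\cong\mathbb H^*(\Sigma_n;K_1\otimes_B^L\cdots\otimes_B^LK_n).$$

*Proof.* By (4.2), $k\simeq\mathcal S_n/\{1,\dots,n\}$. So $C^*(X_n)$ is the tensor product over $\mathcal M_n$ of the cones of the $c_j$. This product depends only on these classes and on the underlying $E_2$-algebra of $\mathcal M_n$.

Franz [F] proved that $C^*(BU(1))$ is formal as a homotopy Gerstenhaber algebra, hence as an $E_2$-algebra. Taking tensor powers and homotopy fixed points gives an $E_2$-equivalence $\mathcal M_n\simeq B^{h\Sigma_n}$. Finally, $(-)^{h\Sigma_n}$ preserves tensor products on modules finitely built from $B$, since it does so on $B$. ∎

## 5. Unstable cohomology of unordered flag manifolds

### 5.1. The range $n<q$

**Theorem 5.1.** *If $n<q$, then $M_n\cong\bigoplus_{\mathbf m}\Gamma_{\mathbf m}$ as an $S_n$-module, and*
$$H^*(X_n)\cong\bigoplus_{\mathbf m}\operatorname{Tor}^{S_n}(\Gamma_{\mathbf m},k).$$

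For odd $p$ the summands of $M_n$ are
$$S_{n-jp}\otimes\Gamma^j\big(k[v,w]\{\alpha,\gamma\}\big),\qquad 0\le j\le n/p.$$
Here $|v|=|\gamma|=2p-2$, $|\alpha|=2p-3$ and $|w|=2p$. The total Chern class acts as the total class of $S_{n-jp}$ times $\prod_{a=1}^j(1+v_a+w_a)$.

*Proof for $p=2$.* The module $P_1$ is free over $S_2$, and $\Gamma^2(P_1)$ is free over $S_4$ by Lemma 2.5. The module $\Gamma^3(P_1)$ is a summand of $\Gamma^2(P_1)\otimes P_1$ because $[\Sigma_3:\Sigma_2]$ is odd. So it is free over $S_6$. The filtrations of Lemma 2.2 therefore split:
$$R_2=P_1,\qquad R_4\cong P_2\oplus\Gamma^2(P_1),\qquad R_6\cong(P_1\otimes P_2)\oplus\Gamma^3(P_1).$$
Theorem 4.2 gives the decomposition of $M_n$. Since $P_2$ is free over $S_4/(c_1)$, the module $M_n$ has projective dimension at most one. There is no room for a differential.

*Proof for odd $p$.* For $l<p^2$, Lemma 2.2 gives $R_l=\Gamma^{l/p}(P_1)$ if $p\mid l$, and $R_l=0$ otherwise. The decomposition again follows from Theorem 4.2. To prove degeneracy, we reduce to tori.

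Put $\mathcal D=\mathcal S_p/\{1,\dots,p-2\}$. Its cohomology is $D_1$, and $\mathcal D^\vee\simeq\mathcal D\langle-(p-2)^2\rangle$.

The two generators of $P_1^-$ have degrees below $2p-2$, so they belong to a $D_1$-basis of $H^*(BA_1)$. Restriction to $A_1$ and (4.2) give a map
$$C^*(BN_p;\mathrm{sgn})\longrightarrow\mathcal D\langle p-2\rangle\oplus\mathcal D\langle p-1\rangle$$
that carries $P_1^-$ isomorphically onto the cohomology of the target. The fibre has cohomology $M_p^-/P_1^-$. By Theorem 2.1 this is the module of alternating polynomials in $x_1,\dots,x_p$. It is free over $S_p$ on one class of degree $p(p-1)=\dim X_p$.

Dualizing by (4.1), we obtain a triangle
$$\mathcal D\langle2p-2\rangle\oplus\mathcal D\langle2p-3\rangle\longrightarrow\mathcal M_p\longrightarrow\mathcal S_p.$$
It splits because the first term has no cohomology in degree one.

The module $\mathcal S_p$ is a summand of $C^*(BU(1)^p)$. Now consider the torus
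$$T'=\{\operatorname{diag}(\lambda,\lambda\mu,\dots,\lambda\mu^{p-1}):\lambda,\mu\in U(1)\}.$$
Its Chern roots form an affine $\mathbb F_p$-line, so $H^*(BT')$ is a free $D_1$-module. By (4.2), $\mathcal D$ is a summand of $C^*(BT')$.

Write $n=jp+r$ with $0\le j,r<p$. The index of $N_p^j\times N_1^r$ in $N_n$ is prime to $p$. By transfer, $\mathcal M_n$ is a summand of $\mathcal M_p^{\boxtimes j}\boxtimes\mathcal S_1^{\boxtimes r}$. It is thus a summand of a sum of shifts of modules $C^*(BT)$, for tori $T\subset U(n)$.

For every such torus, $H^*(U(n)/T)\cong\operatorname{Tor}^{S_n}(H^*(BT),k)$ by [GM, Theorem A]. These modules are therefore degenerate, and so is $\mathcal M_n$. ∎

**Corollary 5.2.** *Let $\Pi_n(t)$ be the mod $p$ Poincaré polynomial of $X_n$.*

1. *For odd $p$, $\mathbb K=\mathbb C$ and $p\le n\le2p-2$,*
$$\Pi_n(t)=1+(t^{2p-3}+t^{2p-2})\prod_{\substack{n-p<j\le n\\ j\ne p-1,\,p}}(1+t^{2j-1}).$$
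2. *Let $p=2$ and $4\le n\le7$. Let $h_{\mathbf m}$ be the Hilbert series of $\Gamma_{\mathbf m}$. Put $j_0=1$ if $n=4$, and $j_0=5$ otherwise. Then*
$$\Pi_n(t)=\prod_{j=1}^n(1-t^{\delta j})\Big(\sum_{m_2=0}h_{\mathbf m}+\frac{1+t^{\delta j_0-1}}{1-t^{\delta j_0}}\sum_{m_2=1}h_{\mathbf m}\Big).$$

*Proof.* Each summand that is not free over $S_n$ is free over $S_r\otimes D_i$, with $r=n-p^i$. Here $i=1$ in (1) and $i=2$ in (2). Write the total class on this ring as $c=c'c''$.

A unitriangular change replaces $c_1,\dots,c_n$ by the components of $(c-1)/c''=c'-1/c''$. The first $r$ of them eliminate $S_r$. What remains is the Koszul complex over $D_i$ of the components of $1/c''$ with indices $r+1,\dots,n$.

In (1) these include $-v$ and $-w$, so the others contribute an exterior algebra. In (2) the component of index $j_0$ is zero. The other three form a system of parameters of $D_2$, hence a regular sequence. ∎

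### 5.2. The range $n\ge q$

The following theorem completes the proof of Theorem A(1).

**Theorem 5.3.** *If $n\ge q$, then $\mathcal M_n$ is not degenerate.*

*Proof.* Write $q=p^i$ and $r=n-q$. By Theorem 4.2, it suffices to show that $C=\mathcal S_r\boxtimes\mathcal R_q$ is not degenerate.

Let $J$ be the set of indices with $D_i=S_q/(c_j:j\in J)$, and put
$$\kappa=|J|=q-i-1,\qquad\sigma=\sum_{j\in J}(\delta j-1).$$
Let $g$ be the lowest degree of $P_i$, and let $g^-$ be the highest degree in a $D_i$-basis of $P_i^-$. Lemma 2.4 gives the following values.

| Case | $\dim X_q-\sigma$ | $g$ | $g^-$ |
|---|---|---|---|
| $p$ odd, $\mathbb C$ | $5p^2-2p-5$ | $2p^2-2p-2$ | $3p^2-2p-2$ |
| $p=2$, $\mathbb C$ | $38$ | $7$ | $24$ |
| $p=2$, $\mathbb R$ | $21$ | $7$ | $7$ |

In every case
$$\dim X_q-\sigma-g>g^-.\tag{5.1}$$
Put $E=S_r\otimes D_i$, and let $\tau$ be the top degree of the finite-dimensional algebra $E/\mathfrak mE$.

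**Claim 1.** *The module $H^*C$ has projective dimension at most $\kappa$. Moreover, $\operatorname{Ext}^\kappa(H^*C,S_n)$ has a minimal generator $u$ of degree $\tau-\delta rq-\sigma-g$.*

*Proof of Claim 1.* For odd $p$ we have $R_q/P_i=\Gamma^p(P_1)$. For $p=2$ this quotient is filtered by $\Gamma^2(P_2)$, $\Gamma^2(P_1)\otimes P_2$ and $\Gamma^4(P_1)$. By Lemma 2.5 it has depth at least $4\ge i+1$ in either case. So both $P_i$ and $R_q/P_i$ have projective dimension at most $\kappa$ over $S_q$.

Since $S_r\otimes S_q$ is free over $S_n$, the same holds over $S_n$ after tensoring with $S_r$. This proves the first assertion. It also shows that
$$\operatorname{Ext}^\kappa(H^*C,S_n)\longrightarrow\operatorname{Ext}^\kappa(S_r\otimes P_i,S_n)$$
is surjective.

The polynomial ring $E$ is finite over $S_n$ and has dimension $n-\kappa$. Comparing canonical modules, $\operatorname{Ext}^\kappa(E,S_n)$ is free over $E$ on one class of total degree
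$$\kappa+\delta\Big(\sum_{j\le r}j+\sum_{j\le q,\ j\notin J}j-\sum_{j\le n}j\Big)=-\delta rq-\sigma.$$
Now $S_r\otimes P_i$ has a summand $E\langle g\rangle$. So its Ext module has a minimal $S_n$-generator of degree $\tau-\delta rq-\sigma-g$. Any lift of this generator serves as $u$. ■

**Claim 2.** *Every $S_n$-submodule of $S_r\otimes M_q^-$ of Krull dimension at most $r+i+1$ lies in $S_r\otimes P_i^-$.*

*Proof of Claim 2.* By Lemma 2.3, $S_r\otimes(M_q^-/P_i^-)$ embeds in a sum of modules
$$S_r\otimes H^*(BA_{i_1}\times\dots\times BA_{i_l}),\qquad l\ge2.$$
Each is Cohen–Macaulay of dimension $r+\sum(i_a+1)$, so all its nonzero submodules have that dimension. The sum $\sum(i_a+1)$ is at least $2p$ when $q=p^2$, and at least $6$ when $q=8$. In both cases it exceeds $i+1$. ■

Suppose that $C$ is degenerate, and take $\epsilon$ from Lemma 4.1. The module $C$ is a summand of $C^*(B(G_r\times N_q))$. By (4.1), $H^*(C^\vee)$ is a summand of
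$$(S_r\otimes M_q^-)\langle-\delta rq-\dim X_q\rangle.$$
As an element of $S_r\otimes M_q^-$, the class $\epsilon(u)$ has degree $\tau+\dim X_q-\sigma-g$. By (5.1) this is greater than $\tau+g^-$.

The module $\operatorname{Ext}^\kappa(H^*C,S_n)$ has dimension at most $n-\kappa=r+i+1$. So Claim 2 places $\epsilon(u)$ in $S_r\otimes P_i^-$. That module is generated over $S_n$ in degrees at most $\tau+g^-$, whence $\epsilon(u)\in\mathfrak m(S_r\otimes M_q^-)$.

Projecting to the summand gives $\epsilon(u)\in\mathfrak mH^*(C^\vee)$. This contradicts the injectivity of $\epsilon$ modulo $\mathfrak m$. ∎

### 5.3. The real case at odd primes

Now let $\mathbb K=\mathbb R$ and $p$ be odd. Here $M_n=H^*(B\Sigma_n)$, and $X_n$ is an orientable manifold finitely covered by $SO(n)$. Statements 2.1–2.4 hold with $G_1$ replaced by the trivial group, by the same proofs. One keeps only $b_0$ and omits the variable $c_{p^i}$ from $D_i$.

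Up to sign, the Pontrjagin classes are the even Chern classes of the complexified permutation representation. By Lemma 2.3, only the classes $\pi_j=c_{j(p-1)}$ can be nonzero. The Euler class vanishes because a Sylow $p$-subgroup fixes a nonzero vector. Put $u_j=2j(p-1)-1$.

Let $H=H^*(B\Sigma_p)=k[\gamma]\otimes\Lambda[\alpha]$. On $\Gamma^m(H)$, the class $\pi_j$ acts up to sign as the $j$-th elementary symmetric function of $\gamma_1,\dots,\gamma_m$. In characteristic zero or greater than $m$, Solomon's theorem on invariant differential forms [So] gives
$$\Gamma^m(H)=k[\pi_1,\dots,\pi_m]\otimes\Lambda[\theta_1,\dots,\theta_m],\qquad|\theta_j|=u_j.\tag{5.2}$$

In any odd characteristic, the part of $\Gamma^m(H)$ with $j$ factors $\alpha$ is a shift of the symmetric polynomials in $m-j$ variables tensored with the alternating polynomials in $j$ variables. So $\Gamma^m(H)$ is always free over $k[\pi_1,\dots,\pi_m]$, and has the same Hilbert series as (5.2).

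*Proof of Theorem A(2).*

**The case $n<p^2$.** Put $m=\lfloor n/p\rfloor<p$. By Theorem 2.1, $M_n=\Gamma^m(H)$, which is given by (5.2).

Consider the Serre spectral sequence of $X_n$ with fibre $SO(n)$. The exterior generators of degrees $u_1,\dots,u_m$ that correspond to the $\pi_j$ transgress to the polynomial generators in (5.2). The others transgress to zero. Thus each page is free graded commutative on classes from the base and transgressive classes from the fibre, and these determine its differential.

The last page is exterior on the $\theta_j$ and the remaining generators of $H^*(SO(n))$. This is also the Koszul homology. There is no multiplicative extension problem, since the algebra is free graded commutative.

As $|\theta_j|=u_j$, we obtain $H^*(X_n)\cong H^*(SO(n))$. The mod $p$ and rational Betti numbers agree, so there is no $p$-torsion.

**The case $n=p^2$.** Theorem 2.1 gives an exact sequence
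$$0\to P_2\to M_{p^2}\to\Gamma^p(H)\to0.$$
Compute Tor over $k[\pi_1,\dots,\pi_{p+1}]$. The module $P_2$ is free over $k[\pi_p,\pi_{p+1}]$, and the other variables kill it. The quotient is free over $k[\pi_1,\dots,\pi_p]$, and $\pi_{p+1}$ kills it.

The only possible connecting map is
$$\operatorname{Tor}_1(\Gamma^p(H),k)\longrightarrow P_2/\mathfrak mP_2.$$
Its source starts with a single class of degree $u_{p+1}$, and its target ends in degree $u_{p+1}+1$. That class maps to $\pi_{p+1}$. This element is nonzero on $A_2$, and its degree is too low for it to lie in $\mathfrak mP_2$. So the connecting map has rank one, and the Poincaré polynomial of Tor is
$$\prod_{j=1}^{p+1}(1+t^{u_j})+\big(t^{u_p-1}+t^{u_p}+t^{u_{p+1}}+t^{u_{p+1}+1}\big)\prod_{j=1}^{p-1}(1+t^{u_j})-\big(t^{u_{p+1}}+t^{u_{p+1}+1}\big).$$

Put $U=u_1+\dots+u_{p+1}$, an even number. The first two terms are invariant under $t^d\mapsto t^{U-d}$. The last is not, because its two exponents have odd sum.

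The remaining generators of $S_n$ act by zero. They multiply this polynomial by a palindromic polynomial of degree $\dim X_n-U$. Hence the right side of (C) violates Poincaré duality, and (C) fails.

**Torsion for $n\ge p^2$.** Let $\xi\in P_2$ be dual to $\beta Q^{p-1}\beta Q^1b_0$. Then $\beta\xi$ is a nonzero primitive of degree $2p^2-2p-1$. By Lemma 2.3 it is nonzero on $A_2=(\mathbb Z/p)^2$.

All characteristic classes of positive degree below $2p^2-2p$ vanish on $A_2$. By the Serre spectral sequence, $H^*(BA_2)\to H^*(SO(p^2)/A_2)$ is injective below that degree.

Restriction $M_n\to M_{p^2}$ is surjective by Theorem 2.1, so $\xi$ lifts to $M_n$. The image of this lift in $H^*(X_n)$ has nonzero Bockstein, as one sees by pulling back along $SO(p^2)/A_2\to X_{p^2}\to X_n$. Thus $H^*(X_n;\mathbb Z)$ has $p$-torsion. ∎

**Example 5.4.** The manifold $\overline{\mathrm{Fl}}_9(\mathbb R)$ has dimension $36$. Its mod $3$ Koszul homology has dimension one in degree $20$ and vanishes in degree $16$. The class in degree $20$ therefore cannot survive.
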